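\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Theorem}[Def]{Theorem}
\newtheorem{Remark}[Def]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\let\Re=\relax
\DeclareMathOperator{\Re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Sq}{\mathsf{S}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

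\title[Conical square functions by Lipschitz truncation]
{Conical square function estimates for perturbed Hodge-Dirac operators
in $L^p$ by Lipschitz truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frey, McIntosh and Portal proved that perturbed Hodge-Dirac operators satisfy
conical square function estimates in $L^p$, on the range of their unperturbed
part, down to one Sobolev exponent below the Hodge exponent. We give a short
proof of the whole of this theorem. Like theirs, it starts from the $L^2$ theory
of Axelsson, Keith and McIntosh. We dominate the square function of a derivative
pointwise by an integral of Marcinkiewicz type, and then make a single Lipschitz
truncation. The Hodge decomposition is used only for an $L^q$-$L^2$ bound, which
we prove directly. The argument needs no adapted Hardy spaces, no resolvent
bounds in $L^p$, and no singular integrals on tent spaces. The bounded
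holomorphic functional calculus in $L^p$ follows by duality.

\medskip
\noindent{\bf Mathematics Subject Classification (2020):} 47A60, 42B25, 42B37
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{AKM}, Axelsson, Keith and McIntosh proved quadratic estimates in $L^2$
for the operators $\Pi_B=\Gamma+B_1\Gamma^*B_2$. Here $\Gamma$ is a nilpotent
first order system with constant coefficients, such as the exterior derivative,
and $B_1,B_2$ are bounded measurable accretive coefficients. Their theorem gives
$\Pi_B$ a bounded holomorphic functional calculus, and contains the solution
\cite{AHLMT} of Kato's square root problem.

The corresponding $L^p$ theory has been developed along two lines. Hyt\"onen,
McIntosh and Portal \cite{HMP1,HMP2} carried the $L^2$ proof over to $L^p$, under
an assumption of R-bisectoriality. Other works, among them \cite{HM,AS1,AS2},
extrapolate in $p$, using the methods of Blunck and Kunstmann \cite{BK} and
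Auscher \cite{Auscher}.

Frey, McIntosh and Portal \cite{FMP} showed that the only $L^p$ information needed
is the Hodge decomposition. Let $(p_H,p^H)$ be the interval around $2$ in which
it holds, and let $Q_t^B=t\Pi_B(I+t^2\Pi_B^2)^{-1}$. Their main result,
\cite[Theorem 3.1]{FMP}, is the estimate
\[
 \|(t,x)\mapsto (Q_t^B)^Mu(x)\|_{T^{p,2}}\lesssim\|u\|_p
 \qquad\forall u\in\overline{\calR_p(\Gamma)},
\]
for $p>\max\{1,(p_H)_*\}$, where $M>\frac n2$ if $p<2$. Their proof treats low
frequencies by a principal part approximation and a factorisation of tent spaces.
For high frequencies it combines Schur estimates on tent spaces with a comparison
of conical and vertical square functions. The argument is then repeated once for
each Sobolev exponent, with the theory of adapted Hardy spaces supplying the
bisectoriality in $L^p$ that the next round requires.

In this paper we give a direct proof. Write $\Sq u$ for the conical square
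function of $(Q_t^B)^Mu$, and let $p<2$. For a suitable $q\in(p_H,2]$ with
$q_*<p$, we show that
\begin{equation}\label{eq:intro}
 \Sq(\Gamma b)(x)^q\lesssim\int_{\R^n}\frac{|b(y)|^q}{|x-y|^{n+q}}\,dy .
\end{equation}
This is useful wherever $b$ vanishes. Given $f$, we therefore choose a Lipschitz
function $g$ that agrees with $f$ on the set where a maximal function of
$\nabla f$ is small. We apply the $L^2$ estimate to $g$, and \eqref{eq:intro} to
$f-g$. The resulting inequality between distribution functions integrates to
$\|\Sq(\Gamma f)\|_p\lesssim\|\nabla f\|_p$, which is the theorem. The estimate
\eqref{eq:intro} rests on an $L^q$-$L^2$ bound. We obtain that bound from the
Hodge projections and Sobolev's inequality, applying resolvents only in $L^2$.
Thus no square function estimate has to be iterated.

The closest earlier arguments use Auscher's Calder\'on-Zygmund decomposition of
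Sobolev functions, and the idea of gaining a Sobolev exponent in this way is his
\cite{Auscher}. Auscher and Stahlhut \cite{AS2} reach the analogous range of $p$
for operators of the form $DB$, building on the $L^p$ results of
\cite{HMP1,HMP2,HM,AS1} and on Hardy space theory. Auscher and Egert
\cite[Chapter 9]{AE} prove the corresponding square function bounds for second
order systems. There, as in \cite[Section 8]{FMP}, the bad function is a sum of
pieces on Whitney cubes. Each piece is split again by a function of the operator
at the scale of its cube, and the two resulting sums are estimated separately.
The auxiliary function must have a high order of decay, a restriction that Hardy
space theory removes afterwards. Inequality \eqref{eq:intro} replaces all of these
steps: it handles the bad function in one piece, with the given value of $M$.
The recent form domination of \cite{AHLR} addresses a different question, namely
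the boundedness of operators acting on the tent spaces themselves.

Besides textbook real analysis, we quote three results, all stated in
Section~\ref{sec:prelim}. They are the $L^2$ theorem of \cite{AKM}, which
\cite{FMP} also takes as given, \v{S}ne\u{\i}berg's stability theorem, and, for
$p>2$, an inequality of Coifman, Meyer and Stein. No result of \cite{FMP} is used.

Section~\ref{sec:prelim} contains the definitions and the algebra of the Hodge
decomposition. In Section~\ref{sec:res} we state the theorem and reduce it to an
operator theoretic result and a real variable result. Section~\ref{sec:cons}
derives the functional calculus. The two results are proved in
Sections~\ref{sec:od} and~\ref{sec:trunc}, respectively.

\subsection{Acknowledgments}
The tools combined here are classical. Lipschitz truncation goes back to Liu
\cite{Liu} and to Acerbi and Fusco \cite{AF}. Integrating a quantity like
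\eqref{eq:intro} over the good set is Marcinkiewicz's device, see
\cite[Chapter I]{Stein}. The form of the distribution inequality, and the argument
for $p>2$, come from Fefferman and Stein \cite{FS}. Conjugation by exponential
weights is Davies' method \cite{Davies}, and the splitting in
Lemma~\ref{lem:smooth} is in the spirit of Nash \cite{Nash}. The invertibility
criterion behind Lemma~\ref{lem:hodge}, and the use of potentials together with
Sobolev's inequality, are ideas from \cite[Sections 2 and 7]{FMP}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix $n,N\in\N=\{1,2,\dots\}$ and abbreviate $L^p=L^p(\R^n;\C^N)$ and
$W^{1,p}=W^{1,p}(\R^n;\C^N)$. The symbols $\calD_p$, $\calR_p$, $\calN_p$ stand for
domain, range and null space in $L^p$. We put
\[
 p_*=\frac{np}{n+p},\qquad p^*=\frac{np}{n-p}\ \ (p<n),\qquad
 \gamma_p=n\Big(\frac1p-\frac12\Big).
\]
A ball $B$ has radius $r_B$, and $\calM$ is the uncentred Hardy-Littlewood maximal
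operator over open balls. Let $\Sch_0$ be the space of Schwartz functions whose
Fourier transform has compact support in $\R^n\setminus\{0\}$. It is dense in
$L^p\cap L^2$ and in $W^{1,p}$ for $1<p<\infty$.

For $0\le\theta<\frac\pi2$, let $S_\theta$ be the closed double sector of
half-angle $\theta$ around the real axis, and $S_\theta^o$ its interior. The class
$\Psi(S_\theta^o)$ consists of the holomorphic $\psi$ on $S_\theta^o$ with
$|\psi(z)|\lesssim\min\{|z|,|z|^{-1}\}^\delta$ for some $\delta>0$.

\subsection{Off-diagonal bounds}
\begin{Def}
Let $q\in[1,2]$ and $K>0$. We say that operators $U_t\in\calL(L^2)$ have
\emph{$L^q$-$L^2$ off-diagonal bounds of order $K$} if, uniformly in $t$ and in
Borel sets $F_1,F_2\subset\R^n$,
\[
 \|\one_{F_1}U_t\one_{F_2}u\|_2\lesssim
 |t|^{-\gamma_q}\Big(1+\frac{\dist(F_1,F_2)}{|t|}\Big)^{-K}\|u\|_q
 \qquad\forall u\in L^q\cap L^2 .
\]
\end{Def}

\subsection{Tent spaces}
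Given a strongly continuous family $U=(U_t)_{t>0}$ in $\calL(L^2)$, and
$u\in L^2$, set
\begin{align*}
 \Sq_Uu(x)&=\Big(\int_0^\infty\!\!\int_{B(x,t)}|U_tu(y)|^2\,
 \frac{dy\,dt}{t^{n+1}}\Big)^{1/2},\\
 \calC_Uu(x)&=\sup_{B\ni x}\Big(\frac1{|B|}\int_0^{r_B}\!\!\int_B|U_tu(y)|^2\,
 \frac{dy\,dt}{t}\Big)^{1/2}.
\end{align*}
By definition, $\|(t,x)\mapsto U_tu(x)\|_{T^{p,2}}=\|\Sq_Uu\|_p$. Fubini's theorem
gives $\|\Sq_Uu\|_2^2=|B(0,1)|\int_0^\infty\|U_tu\|_2^2\,\frac{dt}t$. The
inequality of Coifman, Meyer and Stein \cite[Theorem 3(a)]{CMS}, valid for
arbitrary measurable functions on $\R^{n+1}_+$, gives
\begin{equation}\label{eq:cms}
 \|\Sq_Uu\|_p\lesssim\|\calC_Uu\|_p\qquad(0<p<\infty).
\end{equation}

\subsection{Hodge-Dirac operators}
The setting is that of \cite{FMP}. Let $\Gamma=-i\sum_j\hat\Gamma_j\partial_j$
have constant matrix coefficients and symbol $\hat\Gamma(\xi)$, and let
$\Pi=\Gamma+\Gamma^*$. Assume that $\hat\Gamma(\xi)^2=0$ and that, for some
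$\kappa>0$,
\[
 |\hat\Pi(\xi)w|\ge\kappa|\xi||w|\qquad
 \forall\xi\in\R^n,\ \forall w\in\calR(\hat\Pi(\xi)).
\]
Let $\hat J(\xi)$ invert the Hermitian matrix $\hat\Pi(\xi)$ on its range and
vanish on its kernel. The non-zero eigenvalues of $\hat\Pi(\xi)$ have modulus at
least $\kappa|\xi|$. Cauchy's formula therefore shows that $\hat J$ is smooth on
$\R^n\setminus\{0\}$, and it is homogeneous of degree $-1$. Let $J$ be the
corresponding Fourier multiplier, and put
\[
 \Qb=\Gamma J,\qquad \Pb=\Gamma^*J .
\]
By Mikhlin's theorem, $\nabla J$, $\Pb$ and $\Qb$ are bounded on $L^p$ for
$1<p<\infty$. The ranges of $\hat\Gamma(\xi)$ and $\hat\Gamma(\xi)^*$ are
orthogonal, and the symbols of $\Qb$ and $\Pb$ are the orthogonal projections onto
them. Hence $\Pb\Qb=\Qb\Pb=0$. Testing against $\Sch_0$, one finds that $\Qb$ and
$\Pb$ are projections in $L^p$ with
\[
 \Qb L^p=X_p:=\overline{\calR_p(\Gamma)},\quad\ker\Qb=\calN_p(\Gamma^*),\qquad
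 \Pb L^p=Y_p:=\overline{\calR_p(\Gamma^*)},\quad\ker\Pb=\calN_p(\Gamma).
\]

\begin{Def}
Let $B_1,B_2\in L^\infty(\R^n;\calL(\C^N))$. Assume that
$\Re(B_1u,u)\gtrsim\|u\|_2^2$ on $Y_2$, that $\Re(B_2u,u)\gtrsim\|u\|_2^2$ on
$X_2$, and that $\Gamma^*B_2B_1\Gamma^*=0$ and $\Gamma B_1B_2\Gamma=0$, that is,
\begin{equation}\label{eq:nil}
 \Qb B_2B_1\Pb=0,\qquad\Pb B_1B_2\Qb=0 .
\end{equation}
With $\Gamma_B^*=B_1\Gamma^*B_2$, we call $\Pi_B=\Gamma+\Gamma_B^*$, on its natural
domain, a \emph{perturbed Hodge-Dirac operator}. The mean of the angles of
accretivity of $B_1$ on $Y_2$ and of $B_2$ on $X_2$ is denoted by $\omega$.
\end{Def}

From now on $\Pi_B$ is such an operator. So are
$\underline{\Pi_B}=\Gamma^*+B_2\Gamma B_1$ and the adjoint
$\Pi_B^*=\Gamma^*+B_2^*\Gamma B_1^*$. We write $R_t^B=(I+it\Pi_B)^{-1}$ and
$Q_t^B=t\Pi_B(I+t^2\Pi_B^2)^{-1}$, and define $\underline{Q_t^B}$ in the same way
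from $\underline{\Pi_B}$.

\begin{Theorem}[{\cite[Propositions 2.2, 2.5 and Theorems 2.7, 2.10]{AKM}}]
\label{thm:akm}
Let $\theta\in(\omega,\frac\pi2)$. The operators $R_t^B$, for $t\in\C$ with
$it\notin S_\theta$, are uniformly bounded on $L^2$. Moreover
\[
 \int_0^\infty\|Q_t^Bu\|_2^2\,\frac{dt}t\lesssim\|u\|_2^2,\qquad
 \|\psi(\Pi_B)u\|_2\lesssim\|\psi\|_\infty\|u\|_2
\]
for all $u\in L^2$ and $\psi\in\Psi(S_\theta^o)$.
\end{Theorem}

\begin{Def}
Let $1<p<\infty$. We say that $\Pi_B$ \emph{Hodge decomposes} $L^p$ if
\begin{equation}\label{eq:lower}
 \|u\|_p\lesssim\|B_1u\|_p\quad\forall u\in Y_p,\qquad
 \|v\|_{p'}\lesssim\|B_2^*v\|_{p'}\quad\forall v\in X_{p'},
\end{equation}
and $L^p=\calN_p(\Pi_B)\oplus X_p\oplus\overline{\calR_p(\Gamma_B^*)}$. The
\emph{Hodge interval} $(p_H,p^H)$ is the largest open interval containing $2$ on
which this holds.
\end{Def}

We encode the Hodge decomposition in the single operator
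\[
 \Bb=\Pb B_1\Pb+\Qb B_2\Qb+(I-\Pb-\Qb).
\]
It is bounded on $L^r$ for $1<r<\infty$, it commutes with $\Pb$ and $\Qb$, and it
is invertible on $L^2$ by accretivity. We shall apply \v{S}ne\u{\i}berg's theorem
\cite{Sn}, \cite[Theorem 8.1]{KMM}: \emph{if an operator is bounded on every
$L^r$, $1<r<\infty$, and invertible on $L^{r_0}$, then it is invertible on $L^r$
for $r$ near $r_0$, and the two inverses agree on $L^r\cap L^{r_0}$.}

\begin{Lemma}\label{lem:hodge}
If $r\in(p_H,p^H)$, then $\|\Bb^{-1}u\|_r\lesssim\|u\|_r$ for all
$u\in L^r\cap L^2$.
\end{Lemma}

\begin{proof}
By duality, the second bound in \eqref{eq:lower} says that $\Qb B_2$ maps $L^r$
onto $X_r$. As $\Gamma^*=\Gamma^*\Qb$, we get
$\calR_r(\Gamma^*B_2)=\calR_r(\Gamma^*)$. The first bound then gives
$\overline{\calR_r(\Gamma_B^*)}=B_1Y_r$ and $\calN_r(\Gamma_B^*)=\ker(\Qb B_2)$.
Since the Hodge sum is direct,
$\calN_r(\Pi_B)=\calN_r(\Gamma)\cap\calN_r(\Gamma_B^*)$. Thus
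\[
 L^r=\big(\ker\Pb\cap\ker(\Qb B_2)\big)\oplus X_r\oplus B_1Y_r .
\]
The map $\Pb$ vanishes on the first two summands. By \eqref{eq:nil}, $\Qb B_2$
vanishes on the first and third. Hence $\Pb:B_1Y_r\to Y_r$ and
$\Qb B_2:X_r\to X_r$ are onto. They are also injective, because an element of
either kernel lies in the first summand. As $B_1$ is injective on $Y_r$, it
follows that $\Bb$ is invertible on $L^r$.

Now fix $u\in L^r\cap L^2$. For $s$ in the closed interval with endpoints $r$ and
$2$, let $w_s$ be the solution in $L^s$ of $\Bb w_s=u$. By \v{S}ne\u{\i}berg's
theorem $s\mapsto w_s$ is locally constant, so $w_2=w_r$.
\end{proof}

\begin{Remark}\label{rem:sym}
The Hodge interval will be used only through Lemma~\ref{lem:hodge}. The operator
$\Bb$ associated with $\underline{\Pi_B}$ is again $\Bb$, and the one associated
with $\Pi_B^*$ is $\Bb^*$. Our results therefore apply to $\underline{\Pi_B}$ with
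the same interval $(p_H,p^H)$, and to $\Pi_B^*$ with the interval
$((p^H)',(p_H)')$.
\end{Remark}

Finally, define
\[
 D=\Gamma+B_1\Gamma^*,\qquad A=\Qb+B_1\Pb,\qquad
 E=A\Bb^{-1},\qquad G=\Bb^{-1}(\Pb+\Qb B_2).
\]
Then $|Df|\lesssim|\nabla f|$ pointwise, and $DJ=A$ on $\Sch_0$. The operator $A$
is bounded on $L^r$ for $1<r<\infty$, while $E$ and $G$ are bounded on $L^r$ for
$r\in(p_H,p^H)$.

\begin{Lemma}\label{lem:alg}
If $f\in W^{1,2}$, then $Ef\in\calD_2(\Pi_B)$ and $\Pi_BEf=Df$. If $u\in L^2$,
then $u-AGu\in\calN_2(\Pi_B)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:nil}, $\Pb A=\Pb\Bb$ and $\Qb B_2A=\Qb\Bb$. Hence $\Pb E=\Pb$ and
$\Qb B_2E=\Qb$. This means that $Ef-f\in\calN_2(\Gamma)$ and
$B_2Ef-f\in\calN_2(\Gamma^*)$, which is the first claim. Since
$AG=E(\Pb+\Qb B_2)$, the same identities show that both $\Pb$ and $\Qb B_2$
annihilate $u-AGu$.
\end{proof}

\section{Main results}\label{sec:res}

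\begin{Theorem}\label{thm:main}
Let $p\in(\max\{1,(p_H)_*\},\infty)$, and let $M\in\N$ satisfy
$M>n(\frac1p-\frac12)$. Then
\begin{align*}
 \|(t,x)\mapsto(Q_t^B)^Mu(x)\|_{T^{p,2}}&\le C\|u\|_p
 \qquad\forall u\in\overline{\calR_p(\Gamma)},\\
 \|(t,x)\mapsto(\underline{Q_t^B})^Mu(x)\|_{T^{p,2}}&\le C\|u\|_p
 \qquad\forall u\in\overline{\calR_p(\Gamma^*)}.
\end{align*}
\end{Theorem}

Every $M\in\N$ is allowed if $p\ge2$, and every $M>\frac n2$ is allowed if $p<2$.
So this contains \cite[Theorem 3.1]{FMP}. As in that paper, the operators act in
$L^2$. The estimates are proved for those $u$ that also lie in $L^2$, and extend
by continuity.

The proof has two independent parts. The first is operator theoretic, and is
proved in Section~\ref{sec:od}.

\begin{Theorem}\label{thm:od}
Let $M\in\N$ and $\theta\in(\omega,\frac\pi2)$.
\begin{enumerate}
\item The families $(R_t^B)_{it\notin S_\theta}$ and $((Q_t^B)^M)_{t>0}$ have
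$L^2$-$L^2$ off-diagonal bounds of every order.
\item For $t>0$, the operator $t(Q_t^B)^MD$ extends from $W^{1,2}$ to an operator
$\Theta_t\in\calL(L^2)$. If $q=2$, or if $q\in(p_H,2)$ and $\gamma_q<M-1$, then
$(\Theta_t)_{t>0}$ has $L^q$-$L^2$ off-diagonal bounds of every order.
\end{enumerate}
\end{Theorem}

The second part is proved in Section~\ref{sec:trunc}. It uses nothing about
$\Pi_B$, and nothing about $D$ beyond linearity and $|Df|\lesssim|\nabla f|$.

\begin{Theorem}\label{thm:real}
Let $U=(U_t)_{t>0}$ be a strongly continuous family in $\calL(L^2)$ such that
$\|\Sq_Uu\|_2\lesssim\|u\|_2$ for all $u\in L^2$.
\begin{enumerate}
\item If $U$ has $L^2$-$L^2$ off-diagonal bounds of order $K>\frac n2$, then
$\|\Sq_Uu\|_p\lesssim\|u\|_p$ for $p\in[2,\infty)$ and $u\in L^p\cap L^2$.
\item Let $q\in[1,2]$. Assume that the operators $tU_tD$ extend from $W^{1,2}$ to
operators $\Theta_t\in\calL(L^2)$ with $L^q$-$L^2$ off-diagonal bounds of order
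$K>1+\frac nq$. Then $\|\Sq_U(Df)\|_p\lesssim\|\nabla f\|_p$ for
$p\in(\max\{1,q_*\},2)$ and all Schwartz functions $f$.
\end{enumerate}
The constants depend on $U$ only through those in the hypotheses.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U_t=(Q_t^B)^M$ and $\Sq=\Sq_U$. Theorem~\ref{thm:akm} gives
$\|\Sq u\|_2\lesssim\|u\|_2$. We claim that
\begin{equation}\label{eq:SA}
 \|\Sq(Av)\|_p\lesssim\|v\|_p\qquad\forall v\in L^p\cap L^2 .
\end{equation}
For $p\ge2$, this follows from parts (1) of Theorems~\ref{thm:od}
and~\ref{thm:real}.

Let $p<2$. If $p>2_*$, take $q=2$. Otherwise $p_H<p^*\le2$ and
$\gamma_{p^*}=\gamma_p-1<M-1$, so we can take $q\in(p_H,p^*)$ with
$\gamma_q<M-1$. In both cases $q_*<p$, and parts (2) of the two theorems apply.
They give
\[
 \|\Sq(Av)\|_p=\|\Sq(DJv)\|_p\lesssim\|\nabla Jv\|_p\lesssim\|v\|_p
 \qquad\forall v\in\Sch_0 .
\]
For general $v$, take $v_j\in\Sch_0$ converging to $v$ in $L^p\cap L^2$. Then
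$\Sq(Av_j)\to\Sq(Av)$ in $L^2$, and Fatou's lemma along a subsequence yields
\eqref{eq:SA}.

The space $X_p\cap L^2=\Qb(L^p\cap L^2)$ is dense in $X_p$, and $A$ is the
identity on it. So \eqref{eq:SA} gives the first estimate of the theorem. The
second is the first applied to $\underline{\Pi_B}$, see Remark~\ref{rem:sym}.
\end{proof}

\section{Consequences}\label{sec:cons}

The functional calculus, which \cite{FMP} obtains through Hardy spaces, also
follows directly. This section is not used elsewhere in the paper.

\begin{Cor}
Let $\mu\in(\omega,\frac\pi2)$. The estimate
$\|\psi(\Pi_B)u\|_p\lesssim\|\psi\|_\infty\|u\|_p$ holds for all
$\psi\in\Psi(S_\mu^o)$ in each of the following cases:
\begin{enumerate}
\item $p\in(\max\{1,(p_H)_*\},p^H)$ and $u\in\overline{\calR_p(\Gamma)}\cap L^2$;
\item $p\in(p_H,p^H)$ and $u\in L^p\cap L^2$.
\end{enumerate}
\end{Cor}

\begin{proof}
Assume $\|\psi\|_\infty=1$. Fix an integer $M>\frac n2$, let $\Sq$ be as above,
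and put $W_t=(\psi(\Pi_B)(Q_t^B)^M)^*$. Theorem~\ref{thm:akm}, for $\Pi_B$ and
$\Pi_B^*$, shows that $W$ is uniformly bounded on $L^2$ and that
$\|\Sq_Ww\|_2\lesssim\|w\|_2$. Write $W_t^*$ as a Cauchy integral over
$\partial S_\theta$, where $\omega<\theta<\mu$. If $d=\dist(F_1,F_2)>0$, then
Theorem~\ref{thm:od}(1) gives
\[
 \|\one_{F_1}W_t\one_{F_2}\|_{\calL(L^2)}\lesssim
 \int_0^\infty(t\varrho)^M(1+\varrho d)^{-M-1}\,\frac{d\varrho}\varrho
 \lesssim\Big(\frac td\Big)^M .
\]
So Theorem~\ref{thm:real}(1) applies to $W$. For $p\in(1,2]$, Calder\'on's
reproducing formula, Fubini's theorem and the Cauchy-Schwarz inequality give
\[
 |(\psi(\Pi_B)u,w)|=c_M\Big|\int_0^\infty((Q_t^B)^Mu,W_tw)\,\frac{dt}t\Big|
 \lesssim\int_{\R^n}\Sq u\;\Sq_Ww\lesssim\|\Sq u\|_p\|w\|_{p'}
\]
for $u\in L^2$ and $w\in L^{p'}\cap L^2$. Thus
$\|\psi(\Pi_B)u\|_p\lesssim\|\Sq u\|_p$.

For $p\le2$, case (1) now follows from Theorem~\ref{thm:main}. Case (2) follows
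from \eqref{eq:SA}, since $\Sq u=\Sq(AGu)$ by Lemma~\ref{lem:alg}. For
$p\in(2,p^H)$, apply case (2) to $\Pi_B^*$ in $L^{p'}$ and take adjoints.
\end{proof}

\section{\texorpdfstring{$L^q$-$L^2$}{Lq-L2} off-diagonal bounds}\label{sec:od}

Here we prove Theorem~\ref{thm:od}. Fix $M\in\N$. For $t>0$ and integers
$0\le a\le2M$, put
\[
 V_{a,t}=(t\Pi_B)^a(I+t^2\Pi_B^2)^{-M}.
\]
These operators are polynomials in $R_t^B$ and $R_{-t}^B$, so they are uniformly
bounded on $L^2$. We have $V_{M,t}=(Q_t^B)^M$, and Lemma~\ref{lem:alg} shows that
$t(Q_t^B)^MD$ has the bounded extension
\begin{equation}\label{eq:theta}
 \Theta_t=V_{M+1,t}E .
\end{equation}
The next lemma trades one order of decay at infinity for one Sobolev exponent.

\begin{Lemma}\label{lem:smooth}
Let $k\ge0$ and $1\le a\le2M-k$ be integers. Let $r\in(p_H,2]$ satisfy
$\gamma_r\le k$. Then
\[
 \|V_{a,t}u\|_2\lesssim t^{-\gamma_r}\|u\|_r
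 \qquad\forall t>0,\ \forall u\in L^r\cap L^2 .
\]
\end{Lemma}

\begin{proof}
We use induction on $k$. If $k=0$, then $r=2$ and the claim is the uniform
boundedness just noted. Let $k\ge1$, and define $s\in[r,2]$ by
$\gamma_s=\max\{\gamma_r-1,0\}$. Then $\gamma_s\le k-1$, and $W^{1,r}\subset L^s$
by Sobolev's inequality.

Take $\phi\in C_c^\infty(\R^n)$ equal to $1$ near $0$. Let $\Phi_t$ and $K_t$ be
the Fourier multipliers with symbols $\phi(t\xi)$ and
$(1-\phi(t\xi))\hat J(t\xi)$. By Mikhlin's theorem, $\Phi_1$ and $K_1$ map $L^r$
into $W^{1,r}$ and $L^2$ into $W^{1,2}$. Rescaling gives
\[
 \|\Phi_tv\|_s+\|K_tv\|_s\lesssim t^{\gamma_s-\gamma_r}\|v\|_r .
\]
The definitions of $\Pb$ and $\Qb$ give $tDK_t=A(I-\Phi_t)$. With $v=Gu$,
Lemma~\ref{lem:alg} therefore yields
\[
 u=u_0+A\Phi_tv+t\Pi_BEK_tv,\qquad u_0\in\calN_2(\Pi_B).
\]
Since $a\ge1$, we have $V_{a,t}u_0=0$, and so
\[
 V_{a,t}u=V_{a,t}A\Phi_tv+V_{a+1,t}EK_tv .
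\]
As $a+1\le2M-(k-1)$, the induction hypothesis applies to both terms, with exponent
$s$. The operators $A$ and $E$ are bounded on $L^s$, and $G$ is bounded on $L^r$.
Hence $\|V_{a,t}u\|_2\lesssim t^{-\gamma_s}t^{\gamma_s-\gamma_r}\|u\|_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:od}]
Let $it\notin S_\theta$, and let $\rho$ be a bounded real Lipschitz function with
$\|\nabla\rho\|_\infty\le\eps/|t|$. Multiplication by $e^{\pm\rho}$ preserves
$\calD_2(\Pi_B)$ and $W^{1,2}$. By the product rule,
\[
 e^\rho\Pi_Be^{-\rho}=\Pi_B+m,\qquad e^\rho De^{-\rho}=D+m',
\]
where $m$ and $m'$ are multiplication operators of norm $O(\eps/|t|)$. Fix
$\eps>0$ so small that $\|tR_t^Bm\|_{\calL(L^2)}\le\frac12$. Then
\begin{align*}
 e^\rho R_t^Be^{-\rho}&=(I+itR_t^Bm)^{-1}R_t^B,\\
 e^\rho(tR_t^BD)e^{-\rho}&=(I+itR_t^Bm)^{-1}(tR_t^BD+tR_t^Bm').
\end{align*}
By Lemma~\ref{lem:alg}, $tR_t^BD=-i(I-R_t^B)E$. So both conjugated operators are
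bounded on $L^2$, uniformly in $t$ and $\rho$. For $t>0$, the same is then true of
the conjugates of the products
\[
 (Q_t^B)^M=i^M(I-R_{-t}^B)^M(R_t^B)^M,\qquad
 \Theta_t=i^M(I-R_{-t}^B)^M(R_t^B)^{M-1}(tR_t^BD).
\]
Given $F_1$ and $F_2$ at distance $d$, choose
$\rho=\frac\eps{|t|}\min\{\dist(\cdot,F_2),d\}$. This function vanishes on $F_2$
and equals $\eps d/|t|$ on $F_1$. Hence
$\|\one_{F_1}Z\one_{F_2}\|_{\calL(L^2)}\lesssim e^{-\eps d/|t|}$ when $Z$ is
$R_t^B$, $(Q_t^B)^M$ or $\Theta_t$. This proves (1), and (2) for $q=2$.

Now let $q\in(p_H,2)$ with $\gamma_q<M-1$. Choose $r\in(p_H,q)$ with
$\gamma_r\le M-1$. By \eqref{eq:theta} and Lemma~\ref{lem:smooth}, with $a=M+1$
and $k=M-1$, we have $\|\Theta_tf\|_2\lesssim t^{-\gamma_r}\|f\|_r$. The
Riesz-Thorin theorem, applied to $\one_{F_1}\Theta_t\one_{F_2}$, gives
\[
 \|\one_{F_1}\Theta_t\one_{F_2}f\|_2\lesssim t^{-\gamma_q}e^{-cd/t}\|f\|_q,
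 \qquad c=\eps(1-\gamma_q/\gamma_r)>0. \qedhere
\]
\end{proof}

\section{Estimating conical square functions by maximal functions}
\label{sec:trunc}

It remains to prove Theorem~\ref{thm:real}. We write $\Sq=\Sq_U$, and begin with
the pointwise estimate announced in the introduction.

\begin{Lemma}\label{lem:point}
Under the hypotheses of Theorem~\ref{thm:real}(2),
\[
 \Sq(Db)(x)^q\lesssim\int_{\R^n}\frac{|b(y)|^q}{|x-y|^{n+q}}\,dy
 \qquad\forall b\in W^{1,2},\ \forall x\in\R^n .
\]
\end{Lemma}

\begin{proof}
Put $\beta(t)=t^{-1-n/q}\|b\|_{L^q(B(x,t))}$. We have $U_tDb=t^{-1}\Theta_tb$.
Split $b$ over $B(x,2t)$ and the annuli $B(x,2^jt)\setminus B(x,2^{j-1}t)$,
$j\ge2$. The off-diagonal bounds give
\[
 t^{-n/2}\|U_tDb\|_{L^2(B(x,t))}\lesssim
 \sum_{j\ge1}2^{-j(K-1-n/q)}\beta(2^jt).
\]
Take norms in $L^2(\frac{dt}t)$. By dilation invariance,
$\Sq(Db)(x)\lesssim\|\beta\|_{L^2(dt/t)}$. Since $2/q\ge1$, Minkowski's integral
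inequality gives
\[
 \|\beta\|_{L^2(dt/t)}^q=\|\beta^q\|_{L^{2/q}(dt/t)}
 \le\int_{\R^n}|b(y)|^q\,
 \big\|t^{-n-q}\one_{\{t>|x-y|\}}\big\|_{L^{2/q}(dt/t)}\,dy .
\]
The last norm is a constant multiple of $|x-y|^{-n-q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}(2)]
Let $s=\max\{1,q_*\}<p$ and $h=(\calM|\nabla f|^s)^{1/s}$. Then $|\nabla f|\le h$,
and $h$ is lower semicontinuous and tends to $0$ at infinity. If a ball $B$
contains $x$, the Sobolev-Poincar\'e inequality gives
$(\fint_B|f-\fint_Bf|^q)^{1/q}\lesssim r_Bh(x)$. Summing this over the nested
balls $x+2^{-j}(B-x)$ gives $|f(x)-\fint_Bf|\lesssim r_Bh(x)$. Consequently
\begin{equation}\label{eq:poinc}
 \Big(\fint_B|f-f(x)|^q\Big)^{1/q}\lesssim r_Bh(x),\qquad
 |f(x)-f(y)|\lesssim|x-y|\,(h(x)+h(y)).
\end{equation}

Fix $\lambda>0$, and consider the bounded open set $\Omega=\{h>\lambda\}$. By
\eqref{eq:poinc}, $f$ is $C\lambda$-Lipschitz on $\Omega^c$. Extend the real and
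imaginary parts of each component of $f|_{\Omega^c}$ to obtain a function $g$ on
$\R^n$ with Lipschitz constant $O(\lambda)$. Put $b=f-g$. Then $b$ is Lipschitz
and vanishes outside $\Omega$. In particular $b,g\in W^{1,2}$, and
$\nabla g=\nabla f$ almost everywhere on $\Omega^c$. The $L^2$ hypothesis gives
\begin{equation}\label{eq:good}
 \|\Sq(Dg)\|_2^2\lesssim\|\nabla g\|_2^2
 \lesssim\lambda^2|\Omega|+\int_{\Omega^c}h^2 .
\end{equation}

To treat $b$, let $d=\dist(\cdot,\Omega^c)$. For $z\in\Omega$, the ball
$B(z,2d(z))$ contains a point $x\in\Omega^c$, and $b=(f-f(x))-(g-g(x))$. So
\eqref{eq:poinc} and the Lipschitz bound for $g$ give
\[
 \int_{B(z,2d(z))}|b|^q\lesssim\lambda^qd(z)^{n+q}.
\]
Vitali's lemma provides disjoint balls $B(z_j,d(z_j)/10)\subset\Omega$ such that
the balls $B(z_j,d(z_j)/2)$ cover $\Omega$. On the latter, $d\ge d(z_j)/2$.
Lemma~\ref{lem:point} and Fubini's theorem now yield
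\begin{equation}\label{eq:bad}
\begin{split}
 \int_{\Omega^c}\Sq(Db)^q
 &\lesssim\int_\Omega|b(y)|^q\int_{|x-y|\ge d(y)}\frac{dx}{|x-y|^{n+q}}\,dy\\
 &\lesssim\int_\Omega\frac{|b|^q}{d^q}
 \lesssim\lambda^q\sum_jd(z_j)^n\lesssim\lambda^q|\Omega| .
\end{split}
\end{equation}

Since $\Sq(Df)\le\Sq(Dg)+\Sq(Db)$, Chebyshev's inequality together with
\eqref{eq:good} and \eqref{eq:bad} gives
\[
 |\{\Sq(Df)>2\lambda\}|\lesssim|\{h>\lambda\}|
 +\frac1{\lambda^2}\int_{\{h\le\lambda\}}h^2 .
\]
Multiply by $\lambda^{p-1}$ and integrate over $\lambda>0$. Because $p<2$, we
obtain $\|\Sq(Df)\|_p\lesssim\|h\|_p$. Because $p>s$, the maximal theorem gives
$\|h\|_p\lesssim\|\nabla f\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}(1)]
The case $p=2$ is the hypothesis, so let $p>2$. Put $h=(\calM|u|^2)^{1/2}$, and
let $B$ be a ball containing $x$. The $L^2$ estimate gives
\[
 \int_0^{r_B}\|U_t(\one_{4B}u)\|_2^2\,\frac{dt}t
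 \lesssim\|\one_{4B}u\|_2^2\lesssim|B|\,h(x)^2 .
\]
For $t<r_B$, the off-diagonal bounds on dyadic annuli give
\[
 \|U_t(\one_{(4B)^c}u)\|_{L^2(B)}\lesssim
 \sum_{j\ge2}\Big(\frac t{2^jr_B}\Big)^K|2^jB|^{1/2}h(x)
 \lesssim\Big(\frac t{r_B}\Big)^K|B|^{1/2}h(x).
\]
Together these show that $\calC_Uu\lesssim h$. By \eqref{eq:cms} and the maximal
theorem, $\|\Sq u\|_p\lesssim\|h\|_p\lesssim\|u\|_p$.
\end{proof}

\end{document}
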